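# Finite-Horizon Rent Protection at the Minimax Learning Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buyer with a fixed private valuation delegates repeated purchases to a learning algorithm, not knowing whether the seller's policy is stationary or adaptive. Okumura (2025) gives an algorithm whose regret is minimax up to logarithmic factors and which preserves the buyer's static information rent in the limit. We remove the logarithmic factors and obtain protection at finite horizons. With $K$ actions and $T$ periods, our algorithm has regret $O(\sqrt{K/T})$ and holds an adaptive seller below the optimal static revenue for every prior. Against an optimizing seller, every type served by the static optimum earns his static rent plus a premium of order $(K/T)^{1/4}$, the largest order that can be guaranteed. We also determine the cost of protection for rich type sets. For fixed $K\ge3$ and $2k+1$ evenly spaced types, the least regret compatible with capping revenue at the static optimum is of order $\min\{\sqrt{k/T},\,(T\log^2T)^{-1/3}\}$. This includes the continuum $k=\infty$.

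## 1 Introduction

An advertiser who hands his bidding to an algorithm faces two risks. If the platform's rules are fixed, the algorithm may be slow to find the best bid. If the rules adapt, his bids may reveal his valuation, and the platform may raise its price. He seldom knows which risk he faces, and his campaign is finite. How much protection can he have during the campaign, and how much learning speed must he give up for it?

Okumura (2025, Theorem 2) answers the limiting version of this question. His algorithm G-SE records a menu before revealing anything about the valuation, and exits if later terms depart from that menu. Its regret against stationary policies is $O(K/\sqrt T+\sqrt{K\log T/T})$. As $T\to\infty$, an adaptive principal's revenue converges to the optimal static revenue and every type keeps his static rent. The tests must tolerate sampling error, so the theorem leaves open whether she can profit from adapting at any given horizon.

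We show that she can be denied this profit at no cost in the learning rate. For every finite type set, our algorithm attains the minimax regret $O(\sqrt{K/T})$ and caps her revenue at the static optimum with no error term. If she optimizes, the types she would serve in the static problem earn strictly more than their static rents.

The algorithm combines two devices. The first is *random shading*: with probability of order $b$, the agent acts as if his valuation were lower by $b$. This costs him only order $b^2$ in regret. It costs the principal order $b$, because she must either cut her price or risk losing the marginal type.

The second device is an *audit*. The principal could treat the marginal type well while slightly overcharging higher types, for whom refusing to trade is expensive. The agent therefore occasionally imitates a randomly chosen type and measures how that type is treated. He then sets $b$ according to the discrepancy he finds. Any type-specific overcharge is thus punished by the marginal type, who can punish cheaply.

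Two features of the model cannot be dropped. The algorithm must know the horizon, since otherwise the principal extracts the full surplus. The type set must also be coarse. As it becomes finer, the least regret compatible with the revenue cap rises from order $T^{-1/2}$ to order $(T\log^2T)^{-1/3}$, and we determine the rate over the whole range.

**Related literature.** The model, the benchmark, and the combination of type-independent exploration with tests and exit are due to Okumura (2025). Work on optimizing against learners includes Braverman et al. (2018) and Deng, Schneider and Sivan (2019). Kumar, Schneider and Sivan (2024), Zhao (2026), and Cai et al. (2026) bound an auctioneer's revenue by the static optimum plus a vanishing term. Their bidders draw new values each period, so there is no persistent type to discover.

Lin and Chen (2025) observe that a learner with regret $R$ can cost a principal order $\sqrt R$ by occasionally taking a slightly inferior action; see also Zhang, Ma and Mazumdar (2025). Our shading uses their idea. Random audits are familiar from Border and Sobel (1987), and statistical review from Radner (1985). Lemma 5 adapts the discounting argument used for approximately optimizing buyers by Balcan et al. (2005) and Madarász and Prat (2017). Proposition 2 is related to the extraction result of Brown, Schneider and Vodrahalli (2023) for anytime no-regret learners. Its change of measure resembles that of Salomon and Audibert (2011).

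**Roadmap.** Section 2 sets out the model. Section 3 gives the algorithm and the main theorem, and Section 4 shows in what sense they are optimal. Section 5 treats rich type sets, and Section 6 concludes. Proofs are in the appendix.

## 2 Model

### 2.1 Repeated trade

We use Okumura's model with the maximal payment normalized to one. The agent has a fixed private type $\theta$ in a finite set $\Theta\subset[0,1)$ with at least two positive elements. He has $K\ge2$ actions, including an opt-out action $a_0$.

In each of $T$ periods he chooses an action $a_t$. The principal simultaneously chooses a mechanism, which assigns an *outcome* $y=(x,p)\in\{0,1\}\times[0,1]$ to each action and $(0,0)$ to $a_0$. The agent observes only the outcome $y_t$ of his own action. The principal observes $a_t$ and receives the payment. We write
$$u_v(y)=vx-p,\qquad \|y\|=|x|+|p|,$$
so the agent's payoff is $u_\theta(y_t)$, and $|u_v(y)|\le\|y\|$ for $v\in[0,1]$.

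A learning algorithm maps $(\theta,T)$ to a strategy, to which the agent commits. The principal knows the algorithm and has a prior $\pi$ that the algorithm does not know. Given her strategy $\sigma$, let $\bar p_\theta$ and $\bar u_\theta$ be type $\theta$'s expected time-average payment and utility. Put
$$\operatorname{Rev}_T(\sigma)=\sum_\theta\pi_\theta\bar p_\theta,\qquad V_T(\pi)=\sup_\sigma\operatorname{Rev}_T(\sigma).$$
A strategy is *$\zeta$-optimal* if its revenue is at least $V_T(\pi)-\zeta$.

### 2.2 Regret

A *stationary* policy draws mechanisms i.i.d. Let $y_a^*$ be the mean outcome of action $a$ under such a policy, and let $U(v)=\max_a u_v(y_a^*)$. The algorithm's *regret* $R_T$ is the supremum of $U(\theta)-\bar u_\theta$ over types and stationary policies.

For $T\ge K$, every algorithm has $R_T\ge c\sqrt{K/T}$, where $c>0$ depends only on $\Theta$. This is the bandit lower bound of Auer et al. (2002, Theorem 5.1), applied to Bernoulli allocations. For $K=2$, see Okumura (2025, Section 2.4).

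### 2.3 The static benchmark

Let $Q(s)=\pi(\{\theta\ge s\})$. The optimal static revenue is $\operatorname{Rev}^*=\max_s sQ(s)$. If $p^*$ is the highest maximizing price, type $\theta$'s *static rent* is $u^*_\theta=(\theta-p^*)_+$ (Okumura 2025, Proposition 4).

An algorithm satisfies *no dynamic rent extraction* if $\liminf_T\bar u_\theta\ge u^*_\theta$ for every type, every full-support prior, and every sequence of $o(1)$-optimal strategies. This criterion implies $\limsup_TV_T(\pi)\le\operatorname{Rev}^*$ (Okumura 2025, Proposition 5). We also study the finite-horizon form of that inequality.

**Definition.** An algorithm *caps revenue* at horizon $T$ if $V_T(\pi)\le\operatorname{Rev}^*$ for every prior $\pi$.

## 3 A robust learning algorithm

### 3.1 Building blocks

A zero type opts out throughout, so in describing the algorithm we let $\Theta$ denote the positive types. Let $n=|\Theta|$, and let $g$ be the least distance between distinct points of $\Theta\cup\{0,1\}$. Set
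$$m=\lceil\sqrt{T/K}\rceil,\quad \eta=m^{-1/2},\quad L=\lceil\log^2T\rceil,\quad \rho=4\eta\sqrt{\log T},\quad r=\rho/\sqrt L,$$
and $\Lambda=12/g^2$, $b_T=\Lambda\eta$. Thus $b_T$ has order $(K/T)^{1/4}$. We assume
$$T\ge2\quad\text{and}\quad T\ge C_\Theta K\log^{10}T\tag{1}$$
for a sufficiently large constant $C_\Theta$. At other horizons the algorithm opts out throughout.

We use the bandit algorithm Tsallis-INF with importance-weighted estimators. For at most $K$ arms and payoffs in $[-1,1]$, Theorem 1 of Zimmert and Seldin (2021) gives two bounds.

- **(T1)** Against any adaptive opponent, its expected cumulative regret over $t$ periods relative to any fixed arm is at most $10\sqrt{Kt}$.
- **(T2)** If payoffs are i.i.d. and one arm's mean exceeds all others by at least $\delta\in(0,1]$, the other arms are chosen $O(K\delta^{-2}\log T)$ times in expectation within $T$ periods.

A stretch of play is *monitored against* reference outcomes $(z_a)$ with *tolerance* $\kappa$ if the agent *quits*, meaning opts out forever, as soon as $\|\sum_t(y_t-z_{a_t})\|>\kappa$. The sum runs over the stretch so far. The reference for $a_0$ is always $(0,0)$.

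### 3.2 The algorithm: Audit and Shade

**Phase 1: baseline.** Play in this phase does not depend on the true type.

(a) Play each action $m$ times and record its average outcome $\bar y_a$. For each $\theta\in\Theta$ define the *candidate set*
$$A_\theta=\{a: u_\theta(\bar y_a)\ge\max_{a'}u_\theta(\bar y_{a'})-2\rho\}.$$

(b) For each $v\in\Theta'=\Theta\cup(\Theta+g/2)$, make three fresh runs of Tsallis-INF on all actions, each with payoff $u_v$ and length $Km$.

The baseline is a list of *entries* $(y^j,\alpha^j)$, each consisting of an outcome and a mixed action. Every run contributes its average outcome and its empirical action frequencies. Every action $a$ contributes the *padded* entry $(\bar y_a+(0,\rho),\,a)$. We also include $((0,0),a_0)$. Let
$$W(v)=\max_j u_v(y^j).$$

**Trials.** The later phases use the following procedure. A *$\theta$-trial* plays each action in $A_\theta$ for $mL$ consecutive periods, in a fixed order. It is monitored against $(\bar y_a)$ with tolerance $Km$. Let $\hat y_a$ be the resulting averages, and define the *shortlist* and the *discrepancy* by
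$$S_\theta=\{a\in A_\theta:u_\theta(\hat y_a)\ge\max_{a'\in A_\theta}u_\theta(\hat y_{a'})-2r\},$$
$$D=\max_{a\in S_\theta}\max\bigl\{0,\ W(\theta)-u_\theta(\hat y_a),\ u_{\theta+g/2}(\hat y_a)-W(\theta+g/2)\bigr\}.$$
The agent quits if $D>3\rho$. If he quits during or at the end of a trial, we reset $D=0$.

**Phase 2: audit.** Let $q=1/(nL)$. With probability $1-1/L$ the agent skips this phase. Otherwise he draws $\theta'$ uniformly from $\Theta$, runs a $\theta'$-trial, and sets
$$b=\Lambda(D+\eta).$$
He then decides to *shade* with probability $2b/(g^2q)$. This lottery is drawn even if he has quit, in which case it does not affect play.

**Phase 3: learning.** Let $\theta$ be the true type.

- An agent who does not shade runs a $\theta$-trial. He then runs Tsallis-INF on $S_\theta\cup\{a_0\}$ until the end, monitored against $(\hat y_a)$ with tolerance $2rT$.
- An agent who shades picks an entry $j$ maximizing $u_{\theta-b}(y^j)$. He runs Tsallis-INF on the two arms $a_0$ and $\alpha^j$ until the end. This run is monitored with reference $y^j$ for the arm $\alpha^j$ and tolerance $3\rho T$.

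Both final runs use the true payoff $u_\theta$.

### 3.3 Learning and rent-protection guarantees

**Theorem 1.** *Fix $\Theta$. There is a constant $C_\Theta$ such that, under (1), Audit and Shade has the following properties.*

1. *Its regret satisfies $R_T\le C_\Theta\sqrt{K/T}$. Against every strategy of the principal, every type has $\bar u_\theta\ge-C_\Theta\sqrt{K/T}$.*

2. *For every prior,*
$$V_T(\pi)\le(1-b_T/4)\operatorname{Rev}^*.$$

3. *Fix $K$ and a full-support prior $\pi$. There is a constant $C_\pi$ such that, for all large $T$,*
$$\bigl|V_T(\pi)-\operatorname{Rev}^*+Q(p^*)\,b_T\bigr|\le C_\pi b_T/\sqrt{\log T},$$
*and every $\zeta$-optimal strategy gives every type $\theta\ge p^*$*
$$\bar u_\theta\ge u^*_\theta+b_T-C_\pi\bigl(\zeta+b_T/\sqrt{\log T}\bigr).$$

Parts 1 and 3 imply no dynamic rent extraction, asymptotic individual rationality, and $V_T\to\operatorname{Rev}^*$. They therefore recover the guarantees of Okumura's Theorem 2, now at the exact minimax rate in both $K$ and $T$. By part 2, the algorithm caps revenue at every horizon; this is trivial when (1) fails. By part 3, an $o(b_T)$-optimal principal eventually leaves each served type strictly more than his static rent.

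We outline the argument. Under stationarity the discrepancy is sampling noise, with second moment of order $\eta^2\le\sqrt{K/T}$. The cost of shading is quadratic in $b$, so it stays within the regret budget. An audit lasts order $L$ times as long as Phase 1, but it occurs with probability $1/L$.

Against an adaptive principal, a trial with discrepancy $D$ permits an overcharge of order $D$. She cannot distinguish that trial from an audit, so every type shades in response to the same law of $D$. The resulting loss exceeds the overcharge. To second order, the best she can do is to keep her terms fixed and lower the price from $p^*$ to $p^*-b_T$.

## 4 Optimality of rent protection

The regret in Theorem 1 matches the lower bound in Section 2.2. The revenue margin and the rent premium also have the best possible order. The next result is a quantitative form of Okumura's Lemma 1, in the spirit of Lin and Chen (2025).

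**Proposition 1.** *Every algorithm satisfies $V_T(\pi)\ge\operatorname{Rev}^*-2\sqrt{R_T}$. If $p^*$ is the lowest positive type, every $\zeta$-optimal strategy gives*
$$\sum_\theta\pi_\theta(\bar u_\theta-u^*_\theta)\le2\sqrt{R_T}+\zeta.$$

At the minimax regret rate, $\sqrt{R_T}$ has the same order as $b_T$.

Call an algorithm *horizon-free* if each type's strategies for different $T$ are truncations of a single strategy. Such algorithms cannot protect rents.

**Proposition 2.** *If a horizon-free algorithm has $R_T\to0$, then $\liminf_TV_T(\pi)\ge\sum_\theta\pi_\theta\theta$ for every prior. In particular, it violates no dynamic rent extraction.*

## 5 Extension: rich type sets

Shading is effective because the marginal type has substantial probability. To see what happens as types become dense, let
$$\Theta_k=\{j/(4k):k\le j\le3k\}\quad(k=1,2,\dots),\qquad\Theta_\infty=[1/4,3/4].$$
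For $\Theta_\infty$, sums over types become integrals. Let $R_T^*(k)$ be the infimum of $R_T$ over algorithms for $\Theta_k$ that cap revenue at horizon $T$.

**Theorem 2.** *Fix $K\ge3$. There are positive constants $c,C,T_0$, depending only on $K$, such that for all $T\ge T_0$ and $k\in\{1,2,\dots,\infty\}$,*
$$c\min\Bigl\{\sqrt{k/T},\,(T\log^2T)^{-1/3}\Bigr\}\le R_T^*(k)\le C\min\Bigl\{\sqrt{k/T},\,(T\log^2T)^{-1/3}\Bigr\}.$$

For the lower bound, the principal uses a prior under which two prices are both optimal, and she mixes them. An algorithm with regret $R$ reveals within about $TR$ periods whether its type is high or low. By then it knows her mixing weight only to within $(TR)^{-1/2}$. She can therefore tilt the weight by that amount toward the price that suits the revealed type. The algorithm can respond only through suboptimal choices, which cost her $O(\sqrt{R/k}+R\log T)$.

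The upper bound adapts Audit and Shade. When types are dense, the fixed amount of shading is replaced by a heavy-tailed random amount.

## 6 Conclusion

With finitely many types and a known horizon, an agent can learn at the minimax rate, cap an adaptive principal's revenue, and earn a second-order premium over his static rent. With a continuum of types, the cap forces polynomially slower learning.

Some questions remain. Part 3 of Theorem 1 is not uniform over priors. Theorem 2 does not cover $K=2$ or determine the dependence on $K$. We have also not treated Okumura's extension in which the agent learns his own valuation.

# Appendix

## A Preliminaries

In Appendices A–C, $C$ denotes constants depending only on $\Theta$.

A zero type has no regret and pays nothing. Conditioning the prior on positive types rescales $V_T$, $\operatorname{Rev}^*$ and $Q(p^*)$ by a common factor and preserves $p^*$. We may therefore assume $0\notin\Theta$. Then $Q(p^*)\ge\operatorname{Rev}^*\ge g$.

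Put $\omega=\eta/\sqrt{\log T}$. Taking $C_\Theta$ large in (1) makes $T$ as large, and $L\rho$ as small, as we wish. In particular:

- $L\ge25$ and $L\rho\le1/2$;
- the schedule fits within $T$ periods;
- $b\le4\Lambda\rho<g/2$, and the shading probability is at most one.

Since $Km^2\le4T$, we also have
$$r,\quad \rho/L,\quad KmL/T\ \le\ C\omega.\tag{2}$$

### A.1 Menus as price lotteries

Let $w$ be convex on $[0,1]$, with $w(0)=0$ and slopes in $[0,1]$. Its *price lottery* is the probability measure $\lambda$ on $[0,1)\cup\{2\}$ with $\lambda([0,v])=w'_+(v)$ for $v<1$. For $v\in[0,1)$,
$$w(v)=\int(v-s)_+\,d\lambda(s),\qquad P(v):=\int_{[0,v]}s\,d\lambda(s)=vw'_+(v)-w(v).$$
Set $P(v)=0$ for $v<0$. For $s,\xi\ge0$ define
$$\phi(s,\xi)=\operatorname{Rev}^*-sQ(s+\xi)\ge0.$$
Exchanging the order of integration gives
$$\sum_\theta\pi_\theta P(\theta-\xi)=\operatorname{Rev}^*-\int\phi(s,\xi)\,d\lambda(s).\tag{3}$$

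### A.2 The loss from shading

**Lemma 1.** *Let $s\ge0$ and $b>0$. Let $\theta^+$ be the least type that is at least $s$.*

1. *If $\theta^+-s<b$, then $\phi(s,b)\ge g\operatorname{Rev}^*$.*
2. *If $\theta^+-s\ge b$, then $\phi(s,0)\ge b\max\{Q(\theta^+),\operatorname{Rev}^*\}$.*
3. *If there is no such type, then $\phi(s,0)=\operatorname{Rev}^*$.*

*Proof.* In the first case,
$$sQ(s+b)\le\theta^+Q(\theta^++g)\le\operatorname{Rev}^*\,\theta^+/(\theta^++g),$$
and $\theta^++g\le1$. In the second, $sQ(s)=sQ(\theta^+)$. This is at most $\operatorname{Rev}^*-(\theta^+-s)Q(\theta^+)$, and also at most $(s/\theta^+)\operatorname{Rev}^*$. In the third, $Q(s)=0$. ∎

## B Regret and participation (Theorem 1, part 1)

Fix a stationary policy, and write $y^*(\alpha)$ for the mean outcome of a mixed action $\alpha$. We first analyze a version of the algorithm that never quits and instead truncates $D$ at $3\rho$.

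### B.1 Concentration

Divide play into *blocks*: the consecutive plays of one action in Phase 1(a) or in a trial, and each run of Tsallis-INF. Consider a block of length at most $t$, and center each outcome at the mean outcome of the arm selected.

The maximal Azuma–Hoeffding inequality applies to each coordinate. It shows that all partial sums have norm at most $4\sqrt{t\log T}$, except with probability $4T^{-8}$. There are at most $T$ blocks. Hence the event $G$ that this bound holds in every block has $\Pr(G^c)\le4T^{-7}$.

On $G$, we have $\|\bar y_a-y_a^*\|\le\rho$ and $\|\hat y_a-y_a^*\|\le r$. It follows that $S_\theta$ contains every optimal action for $\theta$. Actions in $A_\theta$ are $4\rho$-optimal, and actions in $S_\theta$ are $4r$-optimal.

Let $\Delta_0$ be the maximum of $\|y^j-y^*(\alpha^j)\|$ over the $6n$ runs of Phase 1(b), and put
$$\Delta=\max\Bigl\{\Delta_0,\ \max_{v\in\Theta'}\bigl(U(v)-W(v)\bigr)\Bigr\}.$$

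**Lemma 2.** *We have $\mathbb E\Delta^2\le C\eta^2$. On $G$, every trial has $D\le\Delta+5r$, and the actual algorithm never quits.*

*Proof.* Martingale increments are orthogonal, so $\mathbb E\Delta_0^2\le C/(Km)\le C\eta^2$.

Fix $v\in\Theta'$. Its three runs give independent nonnegative variables $U(v)-u_v(y^*(\alpha^j))$, each with mean at most $10\eta$ by (T1). By Markov's inequality, their minimum $Z$ satisfies $\Pr(Z>z)\le(10\eta/z)^3$. Thus $\mathbb EZ^2\le300\eta^2$. Since $U(v)-W(v)\le Z+\Delta_0$, the first claim follows.

On $G$ we have $\Delta_0\le\rho$, and the padded entries give $W\ge U-2\rho$. So $\Delta\le2\rho$. Every entry, padded or not, satisfies
$$u_v(y^j)\le u_v(y^*(\alpha^j))+\Delta\quad(v\in[0,1]),\qquad\|y^j-y^*(\alpha^j)\|\le2\rho.\tag{4}$$
In particular $W\le U+\Delta$.

For $a\in S_\theta$ we have $u_\theta(\hat y_a)\ge U(\theta)-5r$ and $u_{\theta+g/2}(\hat y_a)\le U(\theta+g/2)+r$. Hence $D\le\Delta+5r\le3\rho$.

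It remains to check the monitored sums. In a trial they are at most $KmL(\rho+r)\le Km$. In a final run without shading they are at most $rT+4\sqrt{T\log T}\le2rT$, because $mL\le T$. With shading they are at most $2\rho T+4\sqrt{T\log T}\le3\rho T$. ∎

### B.2 Regret

By Lemma 2 the two versions agree on $G$. The complement of $G$ contributes $O(T^{-6})$ to cumulative regret. The other contributions to expected cumulative regret are as follows.

- Phase 1 costs at most $2(6n+1)Km$.
- The audit costs at most $L^{-1}\cdot2KmL=2Km$.
- The agent's own trial costs at most $4\rho KmL\le2Km$.
- The final run costs at most $10\sqrt{KT}$ relative to its best arm, by (T1) applied conditionally on the past.

Without shading, that best arm is optimal. With shading, (4) gives
$$u_\theta(y^*(\alpha^j))\ge u_\theta(y^j)-\Delta\ge W(\theta-b)-\Delta\ge U(\theta)-b-2\Delta.$$
Each $\theta'$ is audited with probability $q$, after which shading has probability $2b/(g^2q)$. On $G$ we have $b\le C(\Delta+\eta)$. Shading therefore adds at most
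$$CT\,\mathbb E(\Delta+\eta)^2\le CT\eta^2.$$
Both $Km$ and $T\eta^2$ are $O(\sqrt{KT})$, so $R_T\le C\sqrt{K/T}$.

### B.3 Participation

Now allow any strategy of the principal. Phase 1 and the audit lose at most $CKm$ in expectation.

Every $a\in A_\theta$ has $u_\theta(\bar y_a)\ge-2\rho$. Monitoring therefore limits the loss in the agent's own trial to $2\rho KmL+Km+3$. The last term covers the period in which he quits.

For the final run, give every arm payoff zero after quitting. Then (T1), with comparator $a_0$, bounds the expected loss by $10\sqrt{KT}$. This proves part 1. ∎

## C Revenue and rents (Theorem 1, parts 2 and 3)

Fix any strategy of the principal. Let $h$ be her history at the end of Phase 1. Its law does not depend on the type, and it determines the baseline.

Obtain $\widetilde W$ from $W$ by replacing $W$ with its chord on every interval $[\theta,\theta+g/2]$, $\theta\in\Theta$. The function $\widetilde W$ is convex and agrees with $W$ on every $[\theta-g/2,\theta]$. Let $\lambda$ and $P$ be its price lottery and payment function from Appendix A.1.

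### C.1 Accounting for outcomes

We define three random variables.

- Let $\xi=b$ if the agent decides to shade, and $\xi=0$ otherwise.
- Let $e=3\rho$ if he audits. Otherwise let $e$ be the discrepancy of his own trial.
- Let $\Gamma T$ count the periods of the final run, up to quitting, in which he selects an arm in $S_\theta$ or, if shading, the arm $\alpha^j$. Put $\Gamma=0$ if he quits earlier.

**Lemma 3.** *On every path, type $\theta$'s average payment is at most $\Gamma P(\theta-\xi)+5e/g+C\omega$. His average utility is at least $\Gamma\widetilde W(\theta-\xi)-e-C\omega$.*

*Proof.* By (2), the periods before the final run contribute $O(\omega)$. In the final run, the total outcome differs from the total of the references by at most the tolerance plus 3. It remains to bound the references.

Suppose he does not shade, and let $D\le e$ be the discrepancy of his own trial. For $a\in S_\theta$ write $\hat y_a=(\hat x_a,\hat p_a)$. Then $u_\theta(\hat y_a)\ge W(\theta)-D$, and
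$$\tfrac g2\hat x_a=u_{\theta+g/2}(\hat y_a)-u_\theta(\hat y_a)\le W(\theta+g/2)-W(\theta)+2D.$$
Thus $\hat x_a\le\widetilde W'_+(\theta)+4D/g$, and
$$\hat p_a=\theta\hat x_a-u_\theta(\hat y_a)\le P(\theta)+5D/g.$$
The tolerance contributes $2r=O(\omega)$.

Suppose he shades, and put $v=\theta-b$. The chosen entry $y^j=(x^j,p^j)$ is optimal at $v$, so $x^j\le W'_+(v)=\widetilde W'_+(v)$. Hence $p^j\le P(v)$ and $u_\theta(y^j)\ge\widetilde W(v)$. The tolerance contributes $3\rho=e$. ∎

Let $D_\theta$ denote the discrepancy of a $\theta$-trial started immediately after Phase 1. An auditor of $\theta$ and a non-auditing agent of type $\theta$ follow the same rule at the same dates. Given $h$, their discrepancies therefore have the same law.

Choose $\theta^\circ=\theta^\circ(h)$ to maximize $\mathbb E[D_\theta\mid h]$, and define
$$d=\mathbb E D_{\theta^\circ},\qquad B=\Lambda(D_{\theta^\circ}+\eta).$$
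Then $\mathbb EB=b_T+\Lambda d$. For every type, $\mathbb Ee\le d+3\rho/L$.

The joint law of $(h,\xi)$ does not depend on the type. Keeping only the no-audit branch and the audit of $\theta^\circ$ gives, for every nonnegative function $f$,
$$\mathbb E[f(\xi)\mid h]\ge(1-1/L)f(0)+\mathbb E\bigl[(2B/g^2)f(B)\mid h\bigr].$$
Define
$$F(s,b)=(1-1/L)\phi(s,0)+(2b/g^2)\phi(s,b),\qquad I_\theta=\mathbb E_\theta\bigl[(1-\Gamma)P(\theta-\xi)\bigr]\ge0.$$
Lemma 3, (2) and (3) now give
$$\operatorname{Rev}^*-\operatorname{Rev}_T\ \ge\ \mathbb E\!\int F(s,B)\,d\lambda(s)+\sum_\theta\pi_\theta I_\theta-\frac{5d}g-C\omega.\tag{5}$$

### C.2 The revenue cap

In each case of Lemma 1, $F(s,b)\ge b\operatorname{Rev}^*/2$. Also $\Lambda\operatorname{Rev}^*/2\ge6/g$. The terms in $d$ in (5) therefore have a nonnegative sum, and
$$\operatorname{Rev}^*-\operatorname{Rev}_T\ge b_T\operatorname{Rev}^*/2-C\omega\ge b_T\operatorname{Rev}^*/4.$$
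The last step uses $\operatorname{Rev}^*\ge g$ and $\omega/b_T=1/(\Lambda\sqrt{\log T})$. This proves part 2. ∎

### C.3 The principal's value

Fix $K$ and a full-support prior, and write $Q^*=Q(p^*)$. Choose $\gamma\in(0,g/2]$ such that $\theta Q(\theta)\le\operatorname{Rev}^*-\gamma$ for all types $\theta>p^*$. For large $T$ we have $B\le\gamma/4$ on every path. Define
$$\chi(s,b)=\begin{cases}\gamma/4&\text{if }s<g/2\text{ or }s>p^*,\\ b&\text{if }p^*-b<s\le p^*,\\0&\text{otherwise.}\end{cases}$$

**Lemma 4.** *For $0<b\le\gamma/4$, we have $F(s,b)\ge(1-1/L)Q^*b+\chi(s,b)$.*

*Proof.* If $s<g/2$ or $s>p^*$, then $\phi(s,0)\ge\gamma$. So $F\ge\gamma/2\ge b+\gamma/4$.

Otherwise $\theta^+\le p^*$ and $\chi\le b$. If $\theta^+-s<b$, Lemma 1 gives $F\ge2b\operatorname{Rev}^*/g\ge2b$. If $\theta^+-s\ge b$, then $\chi=0$ and Lemma 1 gives $\phi(s,0)\ge bQ^*$. ∎

Substitute Lemma 4 into (5), and use $(1-1/L)Q^*\Lambda\ge6/g$. We obtain
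$$d+\mathbb E\!\int\chi(s,B)\,d\lambda(s)+\sum_\theta\pi_\theta I_\theta\ \le\ \operatorname{Rev}^*-Q^*b_T-\operatorname{Rev}_T+C\omega.\tag{6}$$
The left side is nonnegative, so $V_T\le\operatorname{Rev}^*-Q^*b_T+C\omega$.

For the reverse bound, let $s=p^*-\Lambda(\eta+3r)$. The principal sells only through one action $a_1$ and gives every other action $(0,0)$. She charges $s-\rho$ in Phase 1(a) and $s$ afterward.

The padded entry for $a_1$ has outcome $(1,s)$, and each run has outcome $\alpha^j(a_1)(1,s)$. So $W(v)=(v-s)_+$. In any trial the monitored sum is at most $\rho mL\le Km$, and the averages $\hat y_a$ are exact. Each candidate set contains an optimal action at price $s$. Hence $D\le2r$ and $b\le\Lambda(\eta+2r)$.

Consider a type $\theta\ge p^*$. If he does not shade, then $a_1\in S_\theta$. If he shades, then $\theta-b>s$, so he selects an entry with outcome $(1,s)$ and action $a_1$. In both cases outcomes equal their references and he never quits.

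The action $a_1$ is best by a margin of at least $b_T$. By (T2), he misses at most $CKb_T^{-2}\log T\le CKmL$ purchases in expectation. By (2), his average payment is at least $p^*-b_T-C\omega$. Therefore
$$V_T\ge\operatorname{Rev}^*-Q^*b_T-C\omega.\tag{7}$$

### C.4 Rents

Suppose the principal's strategy is $\zeta$-optimal. By (6) and (7), each of the three terms on the left of (6) is at most $\zeta+C\omega$.

Fix $\theta\ge p^*$. Since $(v-s)_+\le(2s/g)\mathbf1\{s\le v\}+\mathbf1\{s<g/2\}$, we have
$$\widetilde W(v)\le(2/g)P(v)+\lambda([0,g/2)).$$
Also, $\widetilde W$ is 1-Lipschitz and $\mathbb E\xi\le4\Lambda\rho/L\le C\omega$. Lemma 3 then gives
$$\bar u_\theta\ge\mathbb E\widetilde W(\theta)-\frac2gI_\theta-\mathbb E\lambda([0,g/2))-d-C\omega.$$

Checking the cases in the definition of $\chi$ shows that
$$(\theta-s)_+\ge\theta-p^*+B-\frac8\gamma\chi(s,B),\qquad\mathbf1\{s<g/2\}\le\frac4\gamma\chi(s,B).$$
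Integrating against $\lambda$ and using $B\ge b_T$ yields
$$\bar u_\theta\ge u^*_\theta+b_T-\frac{12}\gamma\,\mathbb E\!\int\chi(s,B)\,d\lambda(s)-\frac2gI_\theta-d-C\omega.$$
Since $\pi_\theta>0$, the right side is at least $u_\theta^*+b_T-C_\pi(\zeta+\omega)$. This completes the proof of Theorem 1. ∎

## D Optimality of rent protection

**Proof of Proposition 1.** Write $R=R_T$. If $p^*\le\sqrt R$, then $\operatorname{Rev}^*\le\sqrt R$ and the first claim is trivial.

Otherwise post the price $p^*-\sqrt R$ at one action in every period, with no trade at the others. A type $\theta\ge p^*$ loses at least $\sqrt R$ from each missed purchase. He therefore misses at most a fraction $\sqrt R$ of purchases in expectation. Revenue is at least
$$Q(p^*)(p^*-\sqrt R)(1-\sqrt R)\ge\operatorname{Rev}^*-2\sqrt R.$$

If $p^*$ is the lowest positive type, then $\sum_\theta\pi_\theta u^*_\theta=\sum_\theta\pi_\theta\theta-\operatorname{Rev}^*$. The second claim follows from $\bar u_\theta\le\theta-\bar p_\theta$. ∎

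**Proof of Proposition 2.** Fix $\epsilon\in(0,g/2)$, and let $\mathcal P=\{\theta-\epsilon:\theta\in\Theta,\ \theta>0\}$. For $s\in\mathcal P$, let $\mu_s$ be the following stationary policy. It sells through one fixed action, at price $s$ with probability $1-\epsilon/2$ and at a uniform price from $\mathcal P$ otherwise.

Under $\mu_{\theta-\epsilon}$, buying gains at least $\epsilon/2$ in expectation for types at least $\theta$. It loses at least $\epsilon/2$ for lower types.

Suppose the principal uses prices from $\mathcal P$ in any manner until a fixed date $\tau$, and then uses $\mu_s$. The law of play has density at most $(2|\mathcal P|/\epsilon)^\tau$ relative to its law under $\mu_s$ from the start. The algorithm is horizon-free and $R_t\to0$. So the expected fraction of wrong purchase decisions in periods $\tau+1,\dots,t$ tends to zero as $t\to\infty$.

She can therefore run one sufficiently long block for each $s\in\mathcal P$ in turn, and record the majority decision in each. This gives an estimate $\hat\theta$ that is correct with probability at least $1-\epsilon$, by a date that does not depend on $T$. If $\hat\theta>0$, she then uses $\mu_{\hat\theta-\epsilon}$ forever.

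The density bound applies again on the event $\hat\theta=\theta$. Each positive type thus pays at least $(1-\epsilon)(\theta-3\epsilon/2)-o(1)$ on average. Letting $\epsilon\to0$ proves the inequality. For a full-support prior, $\sum_\theta\pi_\theta\theta>\operatorname{Rev}^*$, so Okumura's Proposition 5 gives the last claim. ∎

## E Rich type sets (Theorem 2)

In this appendix, constants depend only on $K$, and $T$ is large. Let $g=1/(4k)$, with $g=0$ and $1/g=\infty$ when $k=\infty$.

### E.1 The modified algorithm

Set
$$m=\bigl\lceil\min\{\sqrt{T/g},\,(T/\log T)^{2/3}\}\bigr\rceil,\qquad L=\lceil\log T\rceil,$$
and define $\eta,\rho,r$ from these as before. The ratio $m/T$ has the order stated in the theorem. Uniformly in $k$, we have $m\ge\sqrt T$, $L\rho\to0$, and
$$r,\quad\rho/L,\quad mL/T\ \le\ C\eta.\tag{8}$$
The constant $\Lambda$ is chosen in E.3. We make three changes to the algorithm.

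**Baseline.** Omit Phase 1(b). The entries are the pairs $(\bar y_a,a)$, without padding.

**Trials.** The discrepancy of a trial with candidate set $A$ is now $D=\max_{a\in A}\|\hat y_a-\bar y_a\|$. Play during a trial then depends on the type only through $A$. Since $W$ is convex, the values $\theta$ with $a\in A_\theta$ form an interval. There are therefore at most $N=2K+1$ distinct candidate sets.

**Audit and shading.** Each distinct candidate set is audited with probability $q=1/(NL)$, these events being disjoint. After an audit, put $b=\Lambda(D+\eta)$ and define the measure
$$\nu_b=\begin{cases}(b/g)\cdot(\text{unit mass at }b)&\text{if }b/g\le q,\\[2pt] \dfrac{8b}{\xi^2\log T}\,d\xi\ \text{ on }[T^{-1/8},1]&\text{otherwise.}\end{cases}$$
Its total mass $|\nu_b|$ is at most $q$, because $b=O(T^{-1/4}\sqrt{\log T})$. The agent shades with probability $|\nu_b|/q$, by an amount $\xi$ drawn from $\nu_b/|\nu_b|$. He then selects an entry that is optimal at $\theta-\xi$, taking $a_0$ if $\theta-\xi\le0$. Ties are broken in a fixed order.

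### E.2 Regret

Let $\Delta=\max_a\|\bar y_a-y_a^*\|$, so that $\mathbb E\Delta^2\le K\eta^2$. On $G$ we have $\Delta\le\rho$ and $D\le\Delta+r$. As in Appendix B, the agent never quits on $G$, and all sources of regret other than shading contribute $O(m/T)$.

Let $\lambda_0$ be the price lottery of $W$. An entry that is optimal at $v=\theta-\xi>0$ has allocation at least $\lambda_0([0,v))$. Its utility for $\theta$ therefore falls short of $W(\theta)$ by at most
$$\int_{[\theta-\xi,\theta]}(\theta-s)\,d\lambda_0(s).$$
The same bound holds when $v\le0$. Passing from baseline to true utilities adds at most $2\Delta$. Integrating against $\nu_b$, the shading that follows the audit of one candidate set costs at most
$$\sup_{z>0}z\,\nu_b([z,\infty))+2\Delta|\nu_b|.$$

In the first case of the definition of $\nu_b$, this equals $(b/g)(b+2\Delta)$. In the second, it is at most $(8b/\log T)(1+2\rho T^{1/8})\le Cbq$, and there $q<b/g$. In both cases it is at most
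$$C(\Delta+\eta)\min\{(\Delta+\eta)/g,\ q\}.$$
Taking expectations and summing over candidate sets gives
$$C\min\{\eta^2/g,\ \eta/\log T\}\le Cm/T,$$
by the choice of $m$. Hence $R_T\le Cm/T$.

### E.3 The revenue cap

Fix $h$, and write $\bar y_a=(\bar x_a,\bar p_a)$. For $e>0$ and $v\in[0,1)$ let
$$M_e(v)=\max\{\bar p_a:u_v(\bar y_a)\ge W(v)-e\},$$
and put $M_e(v)=0$ for $v<0$.

**Lemma 5.** *For each $e>0$ there is a price lottery $\lambda_e$ such that, for all $\xi\ge0$,*
$$\int M_e(\theta-\xi)\,d\pi(\theta)\le\operatorname{Rev}^*-\int\phi(s,\xi)\,d\lambda_e(s)+2Ke.$$

*Proof.* Rank the actions $0,\dots,K-1$ in increasing order of $\bar p_a$. Discount each payment by $2e$ times its rank. Let $w$ be the indirect utility of the discounted menu, so that $w(0)\ge0$. Let $\lambda_e$ and $P_e$ be the price lottery and payment function of $w-w(0)$.

Suppose $a$ is $e$-optimal at $v$ before discounting and $a'$ is optimal at $v$ afterward. Then $a'$ has rank at least that of $a$; otherwise $a$ would beat it by at least $e$ after discounting. The discounted payment of $a'$ is at most $vw'_+(v)-w(v)\le P_e(v)$. Thus
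$$\bar p_a\le\bar p_{a'}\le P_e(v)+2Ke.$$
Now apply (3). ∎

After a trial with discrepancy $D$, every action in $S_\theta$ is $(2D+2r)$-optimal in the baseline. Its trial payment is at most $\bar p_a+D$. Monitoring and (8) give the following bounds on average payments:

- $M_{2D+2r}(\theta)+D+C\eta$ for an agent who does not audit;
- $M_{8\rho}(\theta)+C\rho$ for an auditor who does not shade;
- $M_e(\theta-\xi)+C\rho$, for every $e>0$, for an auditor who shades by $\xi$.

These bounds also hold for agents who quit.

For each candidate set $A$, let $D_A$ have the conditional law given $h$ of the discrepancy in an $A$-trial started right after Phase 1. As before, this law is the same for an auditor of $A$ and for a non-auditing type whose candidate set is $A$. Each branch in the resulting bound on expected payments involves only one $D_A$. We may therefore realize these variables independently on one probability space.

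Put
$$D^*=\max_AD_A,\qquad e=2D^*+2r,\qquad B=\Lambda(D^*+\eta).$$
Apply Lemma 5 with this $e$ to the first and third bounds, and with $8\rho$ to the second. Audits have total probability at most $1/L\le1/2$, so their $O(\rho)$ errors contribute $O(\eta)$. Among the nonnegative $\phi$ terms, keep only those from the no-audit branch and from the audit attaining $D^*$. Revenue conditional on $h$ is then at most
$$\operatorname{Rev}^*-\mathbb E\!\int\Bigl[\tfrac12\phi(s,0)+\int\phi(s,\xi)\,d\nu_B(\xi)\Bigr]d\lambda_e(s)+C_1\mathbb E[D^*+\eta],\tag{9}$$
where $C_1$ does not depend on $\Lambda$.

The bracket in (9) is at least $B\operatorname{Rev}^*/2$. When $\nu_B$ is a point mass, this follows from Lemma 1. In the other case, note that $\phi(s,\xi)\ge\xi\operatorname{Rev}^*$ for $\xi\le1$. Indeed, if $s+\xi\le1$ then $sQ(s+\xi)\le\operatorname{Rev}^*s/(s+\xi)$, and otherwise $Q(s+\xi)=0$. The claim then follows from $\int\xi\,d\nu_B=B$.

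Since $\operatorname{Rev}^*\ge1/4$, the choice $\Lambda=8C_1$ makes (9) at most $\operatorname{Rev}^*$. This proves the upper bound. ∎

### E.4 The lower bound

Take an algorithm that caps revenue, and let $R$ be its regret. The bandit lower bound for type $1/2$ gives $R\ge c/\sqrt T$, which settles $k<50$. Suppose $50\le k<\infty$. We may assume that $R$ is below a small constant.

**The prior.** Let $Q(\theta)=1/(4\theta)$ on $\Theta_k$, so that $\operatorname{Rev}^*=1/4$. The top type has mass $1/3$, and every other type has mass at most $1/k$.

**Stationary policies.** Put
$$\delta=\max\{R,\sqrt{R/k}\},\qquad s_1=\tfrac14-\delta,\qquad s_2=\tfrac12-\delta.$$
We may assume $\delta\le1/200$. For $z\in[1/4,3/4]$, the policy $\mu_z$ tosses a coin with heads probability $z$ in each period. On heads, two actions $a_1$ and $a_2$ both buy at price $s_1$. On tails, only $a_2$ buys, at price $s_2$. All other actions yield $(0,0)$.

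Define
$$f_z(\theta)=zs_1+(1-z)s_2\mathbf1\{\theta\ge\tfrac12\},\qquad
\ell(\theta)=\begin{cases}\theta-s_1&\text{if }\theta<1/2,\\ \theta-s_2&\text{if }\theta\ge1/2.\end{cases}$$
Call a choice a *mistake* if its mean payment is below $f_z(\theta)$. A mistake costs the agent at least $\ell(\theta)/4$. Under $\mu_z$, he therefore makes at most $4TR/\ell(\theta)$ mistakes in expectation. Moreover,
$$R\sum_\theta\frac{\pi_\theta}{\ell(\theta)}\le\frac{2R}k\sum_{j=0}^k\frac1{\delta+j/(4k)}+2R\le C\bigl(\sqrt{R/k}+R\log T\bigr).\tag{10}$$

**The adaptive strategy.** Let $\tau=\lceil C_0TR\rceil\le T/2$ for a large constant $C_0$, and let $\epsilon=1/(4\sqrt\tau)$. In the first $\tau$ periods the principal uses fair coins, conditioned on the number of heads being within $\sqrt\tau$ of $\tau/2$. By Chebyshev's inequality, this event has probability at least $3/4$.

For each $z\in\{\frac12,\frac12\pm\epsilon\}$, the density of these coins relative to those of $\mu_z$ is at most
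$$\frac43\,(1-4\epsilon^2)^{-\tau/2}\Bigl(\frac{1+2\epsilon}{1-2\epsilon}\Bigr)^{\sqrt\tau}\le5.\tag{11}$$
She labels the agent *high* if he chose $a_2$ in more than half of these periods, and *low* otherwise. She then uses $z=\frac12-\epsilon$ against a high label and $z=\frac12+\epsilon$ against a low label.

**Accuracy of the label.** Say the label is correct if it is high exactly when $\theta\ge1/2$. Suppose $|\theta-1/2|\ge1/100$. Under $\mu_{1/2}$, each wrong decision about whether to use $a_2$ costs at least $1/400$. By Markov's inequality and (11), the label is wrong with probability at most $4000\,TR/\tau$. This is at most $1/20$ for large $C_0$.

The remaining types have total mass at most $0.08+1/k\le1/10$. The label is thus wrong with overall probability at most $3/20$.

**Revenue.** Relative to $f_{1/2}(\theta)$, a correct label raises $f_z(\theta)$ by at least $\epsilon/5$. A wrong label lowers it by at most $\epsilon/4$. Since $\sum_\theta\pi_\theta f_{1/2}(\theta)\ge1/4-\delta$, we get
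$$\mathbb Ef_z(\theta)\ge\tfrac14-\delta+\epsilon/8.$$

On the event that a given label occurs, (11) bounds the density of the entire play by 5 relative to the corresponding stationary policy. Type $\theta$ therefore makes at most $40TR/\ell(\theta)$ mistakes in expectation after date $\tau$. Each mistake lowers his expected payment by at most one. Discarding the first $\tau$ periods and using (10), we obtain
$$V_T(\pi)-\operatorname{Rev}^*\ \ge\ \frac c{\sqrt{TR}}-C\bigl(\sqrt{R/k}+R\log T\bigr).$$

The cap makes the left side nonpositive. Hence, after adjusting $c$, either $R\ge c\sqrt{k/T}$ or $R\ge c\,(T\log^2T)^{-1/3}$.

Finally, an algorithm for $\Theta_\infty$ restricts to every $\Theta_k$, still caps revenue there, and has no greater regret. Letting $k\to\infty$ completes the proof of Theorem 2. ∎
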